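\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Cont}{\operatorname{Cont}}
\newcommand{\Int}{\operatorname{int}}

\title{The contact big fiber theorem in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all closed contact three-manifolds on which the conclusion of the contact big fiber theorem of Sun, Uljarevi\'c and Varolgunes holds. No filling or orderability is assumed. The only tight exceptions are $S^3$ and $S^1\times S^2$. The overtwisted exceptions are the structures on these two manifolds and on lens spaces, and those on torus bundles whose Euler class vanishes on the fiber. In all dimensions, we also give a leafwise refinement of the theorem for strongly orderable contact manifolds.
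\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Entov-Polterovich \cite{EP}, finitely many Poisson commuting functions on a closed symplectic manifold always have a common level set that no Hamiltonian isotopy displaces. Sun-Uljarevi\'c-Varolgunes \cite{SUV} found a contact counterpart, which holds on some contact manifolds and fails on others. In this paper we decide, in dimension three, exactly where it holds.

Let $(C,\xi)$ be a closed connected cooriented contact manifold. A smooth map $F=(f_1,\ldots,f_N):C\to\RR^N$ is \emph{contact involutive}, witnessed by a contact form $\alpha$, if
\[
df_i(R_\alpha)=0\quad\text{and}\quad df_i(X_{f_j})=0\quad\text{for all }i,j.
\]
Here $R_\alpha$ is the Reeb field and $X_f$ is the contact vector field with $\alpha(X_f)=f$. Write $\Cont_0(\xi)$ for the group of time-one maps of contact isotopies. A compact set $K$ is \emph{displaceable} if $\phi(K)\cap K=\emptyset$ for some $\phi\in\Cont_0(\xi)$, and \emph{smoothly displaceable} if a smooth isotopy achieves this. We say that $(C,\xi)$ has the \emph{big fiber property} if every contact involutive map, for every contact form, has a non-displaceable fiber.

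It is proved in \cite{SUV} that a Liouville filling with non-zero symplectic cohomology implies the big fiber property. That paper also has versions for certain strong fillings and prequantization bundles, and it observes that the property fails for the standard sphere. The simplest consequence of our classification is that in dimension three the filling can be discarded: \emph{every tight contact three-manifold other than $S^3$ and $S^1\times S^2$ has the big fiber property.} On most three-manifolds the overtwisted structures have it as well.

\begin{remark}
Other sufficient conditions are known. Borman-Zapolsky \cite{BZ} treated certain toric prequantization bundles. Uljarevi\'c-Zhang \cite{UZ} and Djordjevi\'c-Uljarevi\'c-Zhang \cite{DUZ} used spectral invariants of a filling. The closest result to ours is due to Arlove \cite[Theorems 1.4 and 1.6]{Ar}. It covers strongly orderable manifolds, and standard lens spaces with their standard contact form. Zhang \cite{Zh} studies maps that are only approximately involutive. All of this work applies in higher dimensions too. However, these conditions exclude overtwisted manifolds, which are neither fillable nor strongly orderable \cite{Li}, and they are not necessary conditions.
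\end{remark}

The proof starts by cutting $C$ along regular levels of $F$, which are tori, as in the study of integrable Reeb flows \cite{GHS}. If all the pieces are displaceable, the action of $\pi_1(C)$ on the dual tree leaves few possibilities for $C$. The main work concerns tight structures on the remaining manifolds, including those with overtwisted covers. On a torus bundle we compare the twisting of $\xi$ with the monodromy. On a lens space we transplant the displacing maps to a different contact structure, the standard one, where the nonlinear Maslov index excludes them.

\subsection{The classification}

Throughout, a lens space means $L(p,q)$ with $p\geq2$.

\begin{theorem}\label{t:main}
A closed connected contact three-manifold $(C,\xi)$ fails to have the big fiber property if and only if one of the following holds.
\begin{enumerate}
\item $C$ is diffeomorphic to $S^3$ or $S^1\times S^2$.
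\item $\xi$ is overtwisted and $C$ is a lens space.
\item $\xi$ is overtwisted and there is a fibration $C\to S^1$ whose fiber is a torus on which the Euler class $e(\xi)$ vanishes.
\end{enumerate}
\end{theorem}

The rigid half of Theorem \ref{t:main} consists of three statements. An embedded torus is \emph{pre-Lagrangian} if some contact form restricts to a closed, nowhere vanishing form on it.

\begin{theorem}\label{t:top}
Suppose that a closed connected contact three-manifold $(C,\xi)$ has a contact involutive map whose fibers are all smoothly displaceable. Then $C$ is $S^3$, $S^1\times S^2$ or a lens space, or it fibers over $S^1$ with a pre-Lagrangian torus as one of the fibers.
\end{theorem}

\begin{theorem}\label{t:torus}
Every tight contact structure on a torus bundle over $S^1$ has the big fiber property.
\end{theorem}

\begin{theorem}\label{t:lens}
Every tight contact structure on a lens space has the big fiber property.
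\end{theorem}

\subsection{Higher dimensions}

We do not obtain a classification in dimension five or more. Also, Theorem \ref{t:main} does not assert that an intersection point has conformal factor $1$, as \cite{SUV} does under its filling hypothesis. For strongly orderable manifolds of any dimension, Arlove's spectral selector gives this refinement and a little more. Strong orderability means that there is no contractible positive loop of Legendrians through the diagonal of the contact product $C\times C\times\RR$.

The fields $R_\alpha,X_{f_1},\ldots,X_{f_N}$ generate an action of $\RR^{N+1}$ that preserves $F$. Call $p$ a \emph{leafwise fixed point} of a contactomorphism $\phi$ if $(\phi^*\alpha)_p=\alpha_p$ and $\phi(p)$ lies on the orbit of $p$.

\begin{theorem}\label{t:leaf}
Let $F$ be a contact involutive map, witnessed by $\alpha$, on a closed strongly orderable contact manifold. Then $F$ has a fiber $K$ which, for every $\phi\in\Cont_0(\xi)$, meets the closure of the set of leafwise fixed points of $\phi$.
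\end{theorem}

A point $p\in K$ in this closure satisfies $\phi(p)\in K$ and $(\phi^*\alpha)_p=\alpha_p$. A Liouville filling with non-zero symplectic cohomology implies strong orderability \cite[Theorem 1.18]{CCD}. Thus Theorem \ref{t:leaf} contains both the Liouville case of \cite{SUV} and \cite[Theorem 1.4]{Ar}.

\section{Applications}

\subsection{Fillable manifolds}

Weakly fillable contact three-manifolds are tight (see \cite{Ge}). Hence the assumption on symplectic cohomology in \cite{SUV} can be removed in dimension three, with two exceptions.

\begin{corollary}
A closed connected weakly fillable contact three-manifold has the big fiber property unless it is $S^3$ or $S^1\times S^2$.
\end{corollary}

\begin{example}
The tight connected sum of $k$ copies of $S^1\times S^2$ bounds a subcritical Weinstein domain, whose symplectic cohomology vanishes. It has the big fiber property precisely when $k\geq2$.
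\end{example}

\subsection{Overtwisted manifolds}

By Theorem \ref{t:top}, every contact structure on a hyperbolic three-manifold or on a non-trivial connected sum has the big fiber property. On other manifolds the answer can depend on the homotopy class of $\xi$.

\begin{example}
Let $C$ be a torus bundle with Anosov monodromy. The fiber generates $H_2(C;\ZZ)$. So an overtwisted structure on $C$ has the big fiber property if and only if its Euler class is not torsion.
\end{example}

\subsection{Contact non-squeezing}

Proposition \ref{p:cut} below, applied to a single torus, gives the following.

\begin{corollary}
Let $(C,\xi)$ be a closed connected tight three-manifold other than $S^3$ and $S^1\times S^2$. If a pre-Lagrangian torus divides $C$ into two compact domains, then one of them cannot be moved into its complement by a contact isotopy.
\end{corollary}

For a Heegaard torus of a lens space, both domains are smoothly displaceable, so this rigidity is not topological.

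\section{Proofs}

Until Section \ref{s:leaf}, $C$ has dimension three. We often use that a displaceable compact set has a displaceable neighborhood.

\subsection{Cutting along pre-Lagrangian tori}

A closed nowhere vanishing $1$-form on a torus is linear in suitable coordinates, and the characteristic foliation of a surface determines the germ of $\xi$ along it \cite[Section 2.5]{Ge}. So a pre-Lagrangian torus $T$ has a \emph{model collar}
\begin{equation}\label{e:model}
T^2\times(z_0-\epsilon,z_0+\epsilon),\qquad \xi=\ker(\cos z\,dx+\sin z\,dy),\qquad T=\{z=z_0\}.
\end{equation}
Since $\partial_z$ is a section of $\xi$, the Euler class vanishes on $T$.

A \emph{cutting} of $C$ is a finite family of disjoint pre-Lagrangian tori such that the two sides of each torus lie in different components of the complement of the family. The closures of these components are the \emph{pieces}.

\begin{proposition}\label{p:cut}
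There is a contact involutive map with all fibers displaceable if and only if there is a cutting with all pieces displaceable. The same holds for smooth displaceability.
\end{proposition}

\begin{proof}
Let $F$ be such a map, and let $T$ be a component of a regular level of some $f_i$. The fields $R_\alpha$ and $X_{f_i}$ are tangent to $T$. They are independent there because $d\alpha(X_{f_i},\cdot)=-df_i\neq0$. Thus $T$ is a pre-Lagrangian torus, and $F$ is constant on it. In particular, two such tori are equal or disjoint, even if they come from different components of $F$.

By compactness, there is $\epsilon>0$ such that the preimage of every closed cube of side $\epsilon$ is displaceable. For each $i$, choose finitely many regular values dividing the range of $f_i$ into intervals shorter than $\epsilon$. The components of these levels form a cutting, and each piece is mapped into such a cube.

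Conversely, given the cutting, take a contact form that agrees with the one in \eqref{e:model} on disjoint collars of the tori. For each piece $P$, choose a function $f_P$ that equals $1$ on $P$, has displaceable support, depends only on $z$ in the collars, and is locally constant elsewhere. The map $(f_P)_P$ is contact involutive, and each of its fibers lies in some $\{f_P=1\}$.
\end{proof}

\begin{lemma}\label{l:move}
Let $P$ be a closed subset of a connected manifold $X$ that is a connected submanifold of codimension zero. Let $\psi$ be a homeomorphism of $X$ with $\psi(P)\cap P=\emptyset$, and let $U_\pm$ be the component of $X\setminus P$ containing $\psi^{\pm1}(P)$. Then $\psi(X\setminus U_-)\subset U_+$.
\end{lemma}

\begin{proof}
The set $X\setminus U_-$ is connected, contains $P$ and misses $\psi^{-1}(P)$. So its image is connected, contains $\psi(P)$ and misses $P$.
\end{proof}

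\subsection{Proof of Theorem \ref{t:top}}\label{s:top}

We use geometrization and the standard three-manifold topology in \cite{He}. Fix a cutting with smoothly displaceable pieces, and lift it to the universal cover $\widetilde C$. Every lifted torus separates $\widetilde C$, so the dual graph is a tree. The group $\Gamma=\pi_1(C)$ acts on it without inverting edges. Each edge stabilizer is the image of the fundamental group of a torus.

\begin{lemma}\label{l:tree}
At every vertex $v$ there are edges $e_+,e_-$, possibly equal, which are fixed by the stabilizer $\Gamma_v$. Every branch at $v$ starting with another edge is bounded.
\end{lemma}

\begin{proof}
Let $\widetilde P$ be the lifted piece corresponding to $v$. Lift an isotopy displacing its image in $C$, and let $\widetilde\psi$ be the time-one map. It displaces $\widetilde P$, commutes with $\Gamma$, and moves points a bounded distance in a lifted metric. Let $e_\pm$ be the edges leading to the components $U_\pm$ of Lemma \ref{l:move}. The group $\Gamma_v$ preserves $\widetilde\psi^{\pm1}(\widetilde P)$, so it fixes $e_\pm$.

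Any other component $U$ of $\widetilde C\setminus\widetilde P$ is mapped into $U_+$, and hence off itself. So all points of $U$ are within a bounded distance of $\partial U$. The distances between distinct lifted tori have a positive lower bound. Hence the branch of $U$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:top}]
Suppose that $\Gamma$ fixes a vertex. By Lemma \ref{l:tree} it fixes an edge, so it is a quotient of $\ZZ^2$. An abelian fundamental group of a closed orientable three-manifold is cyclic or $\ZZ^3$. Hence $\Gamma$ is cyclic, and $C$ is $S^3$, $S^1\times S^2$ or a lens space.

Otherwise, since $\Gamma$ is finitely generated, some element translates a line $\ell$ in the tree \cite[I.6.5]{Se}. At each vertex of $\ell$, the two edges of $\ell$ must be $e_+$ and $e_-$, and all other branches are bounded. So $\ell$ is the only line in the tree, and $\Gamma$ preserves it. Vertex stabilizers fix $e_\pm$, so no element reverses $\ell$. We obtain an exact sequence
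\[
1\to G\to\Gamma\to\ZZ\to1,
\]
where $G$ is the stabilizer of each edge of $\ell$.

The group $\Gamma$ is solvable and has infinite abelianization, so it is not a non-trivial free product. Thus $C$ is $S^1\times S^2$ or is irreducible. In the second case $\Gamma$ is torsion free, and by Stallings' fibration theorem $C$ fibers over $S^1$ with fiber group $G$. As $G$ is abelian, the fiber is a torus. If $T$ is the torus under an edge of $\ell$, the surjection $\pi_1(T)\to G\cong\ZZ^2$ is an isomorphism. So $T$ is incompressible and homotopic to the fiber, and therefore isotopic to it \cite{Wa}.
\end{proof}

A \emph{layer} is a manifold diffeomorphic to $T^2\times[0,1]$. In a torus bundle, we use the word fiber for any torus isotopic to a fiber.

\begin{lemma}\label{l:layers}
If a contact torus bundle lacks the big fiber property, then it has a cutting by fibers of a torus fibration whose pieces are displaceable layers.
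\end{lemma}

\begin{proof}
Run the preceding proof for a cutting with displaceable pieces, and keep only the tori under the edges of $\ell$. They are disjoint fibers, so they cut $C$ into layers. Each layer $Q$ contains a piece $P$ of the original cutting with $\partial Q\subset P$, namely the one under the corresponding vertex of $\ell$. In particular there are at least two layers.

Let $\psi\in\Cont_0(\xi)$ displace $P$. The connected set $\psi(P)$ misses $\partial Q$. It cannot lie in $Q$: it contains a fiber, and a fiber in $\Int Q$ separates the components of $\partial Q$, so it meets $P$. Thus $\psi(P)\cap Q=\emptyset$. The same argument for $\psi^{-1}$ gives $\psi(Q)\cap P=\emptyset$. Now $\psi(Q)$ is connected, misses $\partial Q$ and has points outside $Q$. So it misses $Q$.
\end{proof}

\subsection{Convex tori}

We recall what we need from the classification of Giroux \cite{Gi} and Honda \cite[Sections 2, 4, 5.1 and 5.2]{Ho}. All our convex tori have exactly two dividing curves. The \emph{slope} of a convex torus is that of its dividing curves, and the slope of a pre-Lagrangian torus is that of its characteristic foliation. A torus $\{z=\mathrm{const}\}$ of rational slope in a model collar has arbitrarily small convex perturbations of the same slope.

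Slopes of parallel tori lie in the circle $\PP$ of lines in $H_1(T^2;\RR)$. Once a transverse direction is chosen, we orient $\PP$ by the sense in which slopes turn in a model collar. We identify its universal cover $\widetilde\PP$ with $\RR$, with deck group $\pi\ZZ$. Two rational slopes are \emph{adjacent} if their primitive vectors form a basis of $\ZZ^2$. This defines the Farey graph.

\begin{enumerate}
\item[(H1)] A tight layer with convex boundary has a \emph{twisting interval} $[x_0,x_1]\subset\widetilde\PP$, whose endpoints lift the boundary slopes. It is defined up to deck transformations and is natural under contactomorphisms. If a boundary-parallel convex torus divides the layer in two, the interval is the concatenation of the two intervals. Every rational interior point arises from such a torus.

\item[(H2)] A tight layer with adjacent boundary slopes and $x_1<x_0+\pi$ is a \emph{basic slice}. For given boundary data there are two, distinguished by a sign. Basic slices are universally tight, and so are all tight layers with $x_1\geq x_0+\pi$.

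\item[(H3)] Consider a tight solid torus with meridian $\mu$ and convex boundary of slope $s$, with the outward transverse direction. Every rational slope in the arc $(\mu,s)$ is realized by a boundary-parallel convex torus. If $\mu$ and $s$ are adjacent, the solid torus is a standard neighborhood of a Legendrian knot. In general, the shortest Farey path from $\mu$ to $s$ in this arc splits it into a standard neighborhood and basic slices. It is universally tight if and only if all the signs agree. Two tight structures that agree near the boundary are isotopic relative to it if they have the same signs or, more generally, the same relative Euler class.

\item[(H4)] Split a lens space into two standard neighborhoods and basic slices along the shortest Farey path in the arc between its two meridians. Every choice of signs gives a tight structure. If all signs agree, the result is contactomorphic to a standard lens space, that is, a quotient of the standard $S^3$ by a cyclic group of unitary maps.
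\end{enumerate}

By (H1), a layer containing a boundary-parallel pre-Lagrangian torus has $x_0<x_1$. In a tight manifold, the slope of a convex Heegaard torus is never a meridian, since this would produce an overtwisted disk. Finally, universal tightness passes to $\pi_1$-injective submanifolds.

\subsection{Proof of Theorem \ref{t:torus}}

We use Colin's gluing theorem \cite{Co}: a contact structure that is universally tight on the complement of an incompressible pre-Lagrangian torus is universally tight.

\begin{lemma}\label{l:sl2}
Let $\widetilde A:\widetilde\PP\to\widetilde\PP$ lift the action of $A\in SL_2(\ZZ)$, and suppose that $\widetilde Ax>x$ for all $x$. Then there is a rational $y$ such that $\widetilde Ay\geq y+\pi$, or the slopes of $y$ and $\widetilde Ay$ are adjacent.
\end{lemma}

\begin{proof}
If $|\operatorname{tr}A|<2$, then $\ZZ[A]$ is the ring of Gaussian or Eisenstein integers. So $\ZZ^2$ is a free $\ZZ[A]$-module of rank one, and has a basis $v,Av$. Let $y$ lift the slope of $v$.

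Otherwise $A$ has a real eigenline, and a lift $x$ of it satisfies $\widetilde Ax\geq x+\pi$. If $|\operatorname{tr}A|=2$, we can take $x$ rational. If $|\operatorname{tr}A|>2$, the derivative of $\widetilde A$ at $x$ is not $1$, so $\widetilde Ay>y+\pi$ on a non-empty open set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:torus}]
Suppose that $\xi$ is tight and lacks the property. Take the cutting of Lemma \ref{l:layers}. Choose one of its layers $Q$, not universally tight if there is such a layer, and let $\psi\in\Cont_0(\xi)$ displace it. Enlarge $Q$ within the model collars to a layer $M$ with convex boundary. We do this so that $\psi$ still displaces a larger layer with pre-Lagrangian boundary. The four convex tori in $\partial M\cup\partial\psi(M)$ then cut $C$ into four layers, each of which contains a pre-Lagrangian fiber.

In the infinite cyclic cover $\widehat C\cong T^2\times\RR$, number the lifts of these tori consecutively as $S_i$, $i\in\ZZ$. Write $[S,S']$ for the layer between two tori. We arrange that $[S_0,S_1]$ lifts $M$, so that $[S_2,S_3]$ lifts $\psi(M)$. By (H1) there is a strictly increasing sequence $x_i\in\widetilde\PP$ such that $[S_i,S_{i+1}]$ has twisting interval $[x_i,x_{i+1}]$. The deck transformation $\tau$ with $\tau S_i=S_{i+4}$ acts on $H_1(\widehat C)$ by some $A\in SL_2(\ZZ)$. By naturality, a lift of $A$ satisfies
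\[
\widetilde Ax_i=x_{i+4}\quad\text{for all }i.
\]

The lift of the contact isotopy from the identity to $\psi$ carries $S_0$ to some $S_k$ with $k\neq0$. It preserves slopes, so
\begin{equation}\label{e:jump}
x_k-x_0\in\pi\ZZ\setminus\{0\}.
\end{equation}
The increasing map $\widetilde A$ has no fixed point in any interval $[x_i,\widetilde Ax_i]$, and its fixed set is $\pi$-periodic. By \eqref{e:jump} it has no fixed point at all. Hence $\widetilde Ax>x$ everywhere, and $x_i\to\pm\infty$ as $i\to\pm\infty$.

Suppose first that all layers of the cutting are universally tight. Then $\widehat C$ is tight by Colin's theorem. Choose $n$ so large that $S_{-n}$ lies below the trace of $S_0$ under the lifted isotopy. Cutting off the contact Hamiltonian gives a contactomorphism $[S_{-n},S_0]\to[S_{-n},S_k]$ that is the identity on $S_{-n}$. By (H1) we get $x_k=x_0$, contradicting \eqref{e:jump}. (For Floer-theoretic results of this kind, see \cite{EHS,MN}.)

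Suppose now that $Q$ is not universally tight. Take $y$ from Lemma \ref{l:sl2}. It lies in $(x_i,x_{i+3})$ for some odd $i$. The layer $[S_i,S_{i+3}]$ embeds in $C$, so it is tight, and (H1) gives a convex torus $S$ in it corresponding to $y$. The layer $[S,\tau S]$ is $C$ cut open along a convex fiber, so it too is tight. Dividing it along $S_{i+3}$ and $S_{i+4}$ shows that its twisting interval is $[y,\widetilde Ay]$. By (H2) it is universally tight. But it contains $[S_{i+3},S_{i+4}]$, which is a copy of $M$ or $\psi(M)$ because $i$ is odd. So $Q$ is universally tight, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{t:lens}}

We first reduce the cutting to one torus.

\begin{lemma}\label{l:halves}
If a contact lens space lacks the big fiber property, then it is the union of two displaceable solid tori $V_0,V_1$ meeting along a pre-Lagrangian torus $T$.
\end{lemma}

\begin{proof}
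Take a cutting with displaceable pieces. It is non-empty, and each of its tori divides $C$ into two compact \emph{sides}. Suppose that no torus has two displaceable sides. We show that every side $W$ is displaceable, which is absurd. We use induction on the number of pieces in $W$.

Let $P\subset W$ be the piece containing $\partial W$. One component of $C\setminus P$ is $U=C\setminus W$. The closures of the others are displaceable by induction. Let $\psi\in\Cont_0(\xi)$ displace $P$, and apply Lemma \ref{l:move}. If $U_+=U_-=U$, then $\psi$ displaces $W$. Otherwise we may assume $U_+\neq U$, after inverting $\psi$ if necessary. The side $C\setminus U_-$ is moved into the displaceable set $\overline{U_+}$, so it is displaceable. If $U_-\neq U$, both sides of $\partial U_-$ would be displaceable. Hence $U_-=U$, and $W$ is displaceable.

Thus some torus $T$ has displaceable sides $V_0,V_1$. Each side is isotopic into the other, so their fundamental groups have the same image in $\pi_1(C)$. By van Kampen's theorem this image is all of $\pi_1(C)\neq1$. So neither side lies in a ball.

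A compressible torus in an irreducible orientable three-manifold bounds a solid torus or lies in a ball. Applied to $T\subset C$, this shows that one side, say $V_0$, is a solid torus. Let $\psi$ displace $V_1$. The only compact domain in $\Int V_0$ bounded by $\psi(T)$ is $\psi(V_1)$. Applying the same fact to $\psi(T)\subset V_0$ shows that $V_1$ is a solid torus.
\end{proof}

The next lemma is the quasimorphism argument of \cite{EP,BZ}.

\begin{lemma}\label{l:standard}
A standard lens space has no decomposition as in Lemma \ref{l:halves}.
\end{lemma}

\begin{proof}
Granja-Karshon-Pabiniak-Sandon \cite{GKPS} construct a homogeneous quasimorphism $\overline\mu$ on the universal cover of $\Cont_0$ of any standard lens space. It is monotone in the contact Hamiltonian, positive on the loop given by the standard Reeb flow, and zero on isotopies with displaceable support.

Given the decomposition, take a contact form $\alpha$ that agrees with the one in \eqref{e:model} near $T$. Write $1=h_0+h_1$, where $h_i$ is supported in a displaceable neighborhood of $V_i$, depends only on $z$ in the collar, and is locally constant elsewhere. The flows of $h_0$ and $h_1$ commute, and their product is the Reeb flow of $\alpha$. Homogeneous quasimorphisms are additive on commuting elements, so $\overline\mu$ vanishes on this Reeb flow at all times. At large times it dominates the standard Reeb loop. This contradicts monotonicity.
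\end{proof}

For the rest of this subsection, $\xi$ is tight and $C=V_0\cup_TV_1$ is as in Lemma \ref{l:halves}. We shall derive a contradiction. The core of each $V_i$ generates $\pi_1(C)$. Therefore, whenever an element of $\Cont_0(\xi)$ maps $V_i$ into $V_j$, the resulting embedding is $\pi_1$-injective.

Moving $T$ in its collar, we assume that its slope $s$ is irrational. Let $\mu_i$ be the meridian of $V_i$, and take the transverse direction from $V_0$ to $V_1$. By (H3), convex tori parallel to $T$ realize all rational slopes of $(\mu_0,s)$ in $V_0$ and all those of $(s,\mu_1)$ in $V_1$. Tightness gives $\mu_1\notin(\mu_0,s)$, so $s\in(\mu_0,\mu_1)$.

Let $\mu_0=t_0,t_1,\ldots,t_m=\mu_1$ be the shortest Farey path in this arc, with $s\in(t_j,t_{j+1})$. Choose nested convex tori $S_1,\ldots,S_{m-1}$ of slopes $t_1,\ldots,t_{m-1}$, with $S_i\subset\Int V_0$ for $i\leq j$ and $S_i\subset\Int V_1$ for $i>j$. The layers between consecutive tori are basic slices, since otherwise (H1) would realize a meridian. This is a splitting as in (H4).

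If $j=0$, then $V_0$ lies in the standard neighborhood bounded by $S_1$, so it is universally tight. Then so is $V_1$, which embeds in $V_0$. By (H3) all signs agree, and (H4) and Lemma \ref{l:standard} give a contradiction. The case $j=m-1$ is symmetric.

We may therefore assume that $T$ lies inside the basic slice $B$ between $S_j$ and $S_{j+1}$. Define a contact structure $\eta$ by keeping $\xi$ on $B$ and changing the signs of the other slices to that of $B$. Put
\[
\xi^0=\begin{cases}\eta&\text{on }V_0,\\ \xi&\text{on }V_1.\end{cases}
\]
By (H4), $\xi^0$ is tight and $(C,\eta)$ is a standard lens space. By (H3), $\eta$ is universally tight on each solid torus $V_i\cup B$, and so on each $V_i$. Our aim is to show that $V_0$ and $V_1$ are displaceable for $\eta$.

Let $\zeta$ be a contact structure on $V_i$ that agrees with $\eta$ near $T$. Its \emph{defect}
\[
\delta(\zeta)\in H^2(V_i,T)\cong H_1(V_i)\cong\ZZ
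\]
is the difference of the Euler classes of $\zeta$ and $\eta$ relative to a common non-vanishing section along $T$. It does not depend on the section.

\begin{lemma}\label{l:defect}
For a tight $\zeta$ as above, the following are equivalent: $\delta(\zeta)=0$; $\zeta$ is universally tight; $\zeta$ is carried to $\eta$ by an isotopy supported in $\Int V_i$. Moreover, $\delta$ takes finitely many values on the tight structures that agree with $\eta$ on a fixed collar of $T$.
\end{lemma}

\begin{proof}
Work in a model collar on which $\zeta=\eta$. Choose two adjacent slopes in the range of this collar. Let $s'$ be the one realized closer to the core, and let $s''$ be their common neighbor between them. Farey edges do not cross, so the shortest path from the meridian to $s''$ ends with the edge from $s'$ to $s''$. Choose a basic slice in the collar for this edge, and let $V'\subset V_i$ be the solid torus bounded by its outer boundary.

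By (H3), both $\zeta|_{V'}$ and $\eta|_{V'}$ have splittings that end with this common slice. If $\zeta$ is universally tight, all signs in both splittings equal the sign of that slice, so the structures are isotopic. They are also isotopic if $\delta(\zeta)=0$, again by (H3). The converse implications are clear. The last claim holds because there are finitely many choices of signs.
\end{proof}

The key step obtains the vanishing of a defect by iterating the displacing maps.

\begin{lemma}\label{l:transplant}
If $\phi\in\Cont_0(\xi)$ displaces $V_0$, then $(\phi_*\xi^0)|_{V_1}$ is carried to $\eta|_{V_1}$ by an isotopy supported in $\Int V_1$.
\end{lemma}

\begin{proof}
Let $\psi\in\Cont_0(\xi)$ displace $V_1$. Then $\theta=\psi\phi$ maps $V_0$ into $\Int V_0$. It acts on $H_1(V_0)$ as multiplication by an integer $w\neq0$. Put $d=\delta(\xi|_{V_0})$.

For $n\geq1$ the structure $\zeta_n=(\theta^n_*\xi^0)|_{V_0}$ is tight, because $\xi^0$ is tight on $C$. It is obtained from $\xi=\theta^n_*\xi$ by substituting $\theta^n_*\eta$ on $\theta^n(V_0)$. Hence
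\[
\delta(\zeta_n)=d-w^nd.
\]
All the $\zeta_n$ agree with $\xi$ outside $\theta(V_0)$, and so with $\eta$ on a fixed collar of $T$. By Lemma \ref{l:defect}, their defects take finitely many values. Thus $d=0$ or $w=\pm1$. In either case $\delta(\zeta_2)=0$, so $\zeta_2$ is universally tight.

The embedding $\theta\psi:V_1\to V_0$ is $\pi_1$-injective, and it pulls $\zeta_2$ back to $(\phi_*\xi^0)|_{V_1}$. So the latter is universally tight. It agrees with $\eta$ near $T$, and Lemma \ref{l:defect} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lens}]
Let $\phi\in\Cont_0(\xi)$ displace $V_0$. Define a contact structure on $C$ by
\[
\zeta=\begin{cases}\eta&\text{on }V_0,\\ \phi_*\eta&\text{on }\phi(V_0),\\ \xi&\text{elsewhere.}\end{cases}
\]
Both $\zeta$ and $\phi^*\zeta$ equal $\eta$ on $V_0$. On $V_1$ they equal $\phi_*\xi^0$ and $(\phi^{-1})_*\xi^0$, respectively. Apply Lemma \ref{l:transplant} to $\phi$ and to $\phi^{-1}$, which also displaces $V_0$. We get time-one maps $a,b$ of isotopies supported in $\Int V_1$ such that
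\[
a^*\zeta=\eta,\qquad b^*\phi^*\zeta=\eta.
\]
So $g=a^{-1}\phi b$ is a coorientation-preserving contactomorphism of $\eta$. It is smoothly isotopic to the identity, and $g(V_0)\subset\Int V_1$.

By a theorem of Min \cite[Corollary 1.4]{Mi}, a coorientation-preserving contactomorphism of a standard lens space that is smoothly isotopic to the identity is contact isotopic to it. Thus $V_0$ is displaceable for $\eta$. The definition of $\eta$ is symmetric in $V_0$ and $V_1$, so $V_1$ is displaceable for $\eta$ as well. This contradicts Lemma \ref{l:standard}.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

We use Eliashberg's $h$-principle \cite{El}, in the form of \cite[Theorems 1.1 and 1.2]{BEM}. Let $Z\subset C$ be closed.
\begin{enumerate}
\item[(E1)] A plane field that is a positive contact structure near $Z$ is homotopic, relative to a neighborhood of $Z$, to a positive contact structure.
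\item[(E2)] Suppose that $C\setminus Z$ is connected. Fix a contact germ along $Z$ and the germ of an overtwisted disk $\Delta\subset C\setminus Z$. The inclusion of contact structures with these germs into plane fields with these germs is a weak homotopy equivalence.
\end{enumerate}
In addition, positive overtwisted structures that are homotopic as plane fields are isotopic.

\begin{lemma}\label{l:flex}
Let $P\subset C$ be a compact domain whose complement is connected and contains an overtwisted disk $\Delta$. If $P$ is displaced by a smooth isotopy $g_t$ that is the identity near $\Delta$, then $P$ is displaceable.
\end{lemma}

\begin{proof}
Put $P'=g_1(P)$ and $\xi_t=(g_t)_*\xi$. Choose $\chi:C\to[0,1]$ equal to $0$ near $P$ and to $1$ near $P'$. For a smooth $f:C\to[0,1]$, let $\sigma_f$ be the plane field whose value at $x$ is $(\xi_{f(x)})_x$. All plane fields below agree with $\xi$ near $\Delta$.

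The path $\sigma_{t\chi}$ joins $\xi$ to $\sigma_\chi$ and is constant near $P$. The path $\sigma_{(1-t)\chi+t}$ joins $\sigma_\chi$ to $\xi_1$ and is constant near $P'$. Their concatenation is homotopic to $(\xi_t)$ with fixed ends, because the functions $f$ form a convex set.

By (E1), deform $\sigma_\chi$ to a contact structure $\zeta$, relative to a neighborhood of $P\cup P'\cup\Delta$. Append this deformation to the first path, and prepend its reverse to the second. By (E2) for $Z=P$ and for $Z=P'$, these paths deform to paths of contact structures $c_1$ from $\xi$ to $\zeta$ and $c_2$ from $\zeta$ to $\xi_1$. They are constant near $P$ and near $P'$, respectively. By (E2) for $Z=\emptyset$, the concatenation of $c_1$ and $c_2$ is homotopic to $(\xi_t)$ through paths of contact structures with fixed ends.

Gray's theorem gives isotopies $a_t$ and $b_t$, stationary near $P$ and near $P'$ respectively, with $(a_t)_*\xi=c_1(t)$ and $(b_t)_*\zeta=c_2(t)$. Its parametric version says that $g\mapsto g_*\xi$ is a Serre fibration from the diffeomorphism group to the space of contact structures. Hence $b_1a_1$ and $g_1$ lie in the same path component of the fiber over $\xi_1$. That is, $\phi=a_1^{-1}b_1^{-1}g_1$ belongs to $\Cont_0(\xi)$. Finally, $\phi(P)=a_1^{-1}(P')$ is disjoint from $a_1^{-1}(P)=P$.
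\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Suppose that the big fiber property fails. The Euler class vanishes on pre-Lagrangian tori, so Theorems \ref{t:top}, \ref{t:torus} and \ref{t:lens} show that one of (1)--(3) holds. For the converse, it suffices by Proposition \ref{p:cut} to find a cutting with displaceable pieces in each case.

Let $\xi$ be overtwisted. In cases (1) and (2), let $\Sigma$ be a Heegaard torus. In case (3), let $\Sigma$ be the union of two fibers. Then $\Sigma$ divides $C$ into two solid tori or two layers, and $e(\xi)$ vanishes on each component of $\Sigma$. In a trivialization of $TC$, a plane field along a torus is a map to $S^2$, whose degree is half its Euler number. By Hopf's theorem, $\xi$ is therefore homotopic to a plane field that has the form \eqref{e:model} near $\Sigma$, with the correct orientation. By a further homotopy, insert the germ of an overtwisted disk in each of the two parts.

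By (E1) we obtain a contact structure with these germs. It is isotopic to $\xi$, so we may assume that it equals $\xi$. Each piece is a solid torus or a layer, and so is displaced by a smooth isotopy supported in an arbitrarily small neighborhood of it. Its complement is connected and overtwisted. By Lemma \ref{l:flex}, both pieces are displaceable.

It remains to treat the tight structures on $S^3$ and $S^1\times S^2$, which are unique \cite[Section 4.10]{Ge}. Displacement of toric fibers in these manifolds is due to Marinkovi\'c-Pabiniak \cite{MP}; we give an argument for the solid tori. In $S^3$, cut along the Clifford torus. Both pieces are displaceable, because the complement of a point is the standard $\RR^3$.

In $(S^1\times S^2,\ker(z\,d\vartheta+x\,dy-y\,dx))$, the pre-Lagrangian torus $\{z=0\}$ bounds solid tori $V_0,V_1$ with the same meridian. Remove a small open standard neighborhood of a Legendrian core of $V_1$. What remains is a tight solid torus $W$ with $V_0\subset\Int W$, whose boundary slope is adjacent to its meridian. By (H3), after a small perturbation of its boundary, $W$ is contactomorphic to
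\[
\big(\{p^2+u^2\leq1\}\subset S^1\times\RR^2,\ \ker(du-p\,dq)\big).
\]
A contraction of $(p,u)$ followed by a small translation of $u$ displaces $V_0$ inside $W$. Cutting off the Hamiltonian extends this to a contact isotopy of $C$. The same argument applies to $V_1$.
\end{proof}

\subsection{Proof of Theorem \ref{t:leaf}}\label{s:leaf}

The argument adapts those of \cite{EP,UZ,Ar}. Let $R^s$ be the Reeb flow. Let $\operatorname{Spec}(\phi)$ be the set of $s$ for which some $p$ satisfies $\phi(p)=R^s(p)$ and $(\phi^*\alpha)_p=\alpha_p$. It has empty interior by Sard's theorem (see \cite{AA}). By \cite[Theorem 1.1]{Ar}, there is a continuous function $c$ on the universal cover of $\Cont_0(\xi)$ with the following properties.
\begin{enumerate}
\item[(a)] $c(\phi)\in\operatorname{Spec}(\phi)$, $c(\mathrm{id})=0$ and $c(R^s\phi)=s+c(\phi)$.
\item[(b)] $c$ is monotone in the contact Hamiltonian.
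\item[(c)] $c(\rho\phi)\leq c(\rho)+c(\phi)$ if $\rho$ is represented by an isotopy preserving $\alpha$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{t:leaf}]
For $u\in C^\infty(\RR^N)$, let $\rho_u^t$ be the flow of the contact Hamiltonian $u\circ F$. Its vector field is a combination of $R_\alpha$ and the $X_{f_i}$ whose coefficients are functions of $F$. So these flows commute, and they preserve $\alpha$ and each orbit of $\RR^{N+1}$.

Call $b\in F(C)$ \emph{negligible} if it has a neighborhood $U$ such that $\sup_{t\geq0}c(\rho_u^t)<\infty$ for every $u$ supported in $U$. If all points were negligible, a partition of unity $(u_i)$ and (c) would make $t=c(R^t)\leq\sum_ic(\rho_{u_i}^t)$ bounded. So some $b$ is not negligible. Put $K=F^{-1}(b)$.

Suppose that the closure of the set of leafwise fixed points of $\phi$ misses $K$. Then it misses $F^{-1}(U)$ for some neighborhood $U$ of $b$. Let $u$ be supported in $U$, and let $p$ witness $s\in\operatorname{Spec}(\rho_u^t\phi)$. Then $(\phi^*\alpha)_p=\alpha_p$ and $\phi(p)=\rho_u^{-t}R^s(p)$, so $p$ is a leafwise fixed point of $\phi$. Hence $F(p)\notin U$, and $\phi(p)=R^s(p)$. This shows that $\operatorname{Spec}(\rho_u^t\phi)\subset\operatorname{Spec}(\phi)$.

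Lift $\phi$ to the universal cover using a Hamiltonian bounded below by a constant $-a$. By (a) and continuity, $c(\rho_u^t\phi)$ is independent of $t$. By (a) and (b),
\[
c(\rho_u^t)-a=c(R^{-a}\rho_u^t)\leq c(\rho_u^t\phi)=c(\phi).
\]
So $b$ is negligible, a contradiction.
\end{proof}

\end{document}
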